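# Future completeness of homogeneous cosmologies: true in ten space dimensions, false in twenty-one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gödeke and Rendall asked whether a forever expanding, spatially homogeneous vacuum spacetime is future geodesically complete in every dimension. For nonpositive spatial scalar curvature, Gunara recently proved completeness in $n\le 9$ space dimensions, and in $n\le5$ when scalar fields with a nonnegative potential are present. We show that the general answer is no. For every $n\ge21$ there is an explicit forever expanding vacuum solution on a solvable Lie group in which almost every causal geodesic reaches a curvature singularity in finite affine time. In the positive direction, we prove completeness for every nonnegative potential when $n\le9$. We also prove it for $n=10$ on every homogeneous space that has no invariant metric of positive scalar curvature.

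## 1. Introduction

### Setting

Let $X=L/H$ be a homogeneous space of a connected Lie group, with $\dim X=n\ge2$. Consider
$$g=-dt^2+h_t,$$
where each $h_t$ is an $L$-invariant Riemannian metric. Put
$$K=\tfrac12h^{-1}\dot h,\qquad \theta=\operatorname{tr}K,\qquad \Sigma=K-\tfrac\theta n I .$$
We write $\operatorname{Ric}$ and $R$ for the Ricci and scalar curvature of $h_t$. Norms and inner products refer to $h_t$, and we identify self-adjoint endomorphisms with symmetric forms. Our standing hypothesis is:

> **(H)** The metric $g$ is defined for all $t\ge t_0$, with $\theta>0$ and $R\le0$. Its Einstein tensor has the form $\rho(t)\,dt^2+\varpi(t)\,h_t$ with $\rho\ge0$.

No condition is imposed on the pressure $\varpi$.

The main example is the Einstein equations coupled to a map $\Phi(t)$ into a complete Riemannian manifold, with a smooth potential $\mathcal V$:
$$\operatorname{Ric}(g)=|\dot\Phi|^2dt^2+\tfrac{2}{n-1}\mathcal V(\Phi)\,g,\qquad D_t\dot\Phi+\theta\dot\Phi+\operatorname{grad}\mathcal V=0. \tag{1}$$
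Here $\rho=\frac12|\dot\Phi|^2+\mathcal V$, and vacuum is a special case.

A maximal solution of (1) with $\theta(t_0)>0$, along which $R\le0$ and $\mathcal V\ge0$, satisfies (H) [7, Proposition 2.1]. Indeed, the Hamiltonian constraint and the Raychaudhuri equation give $-\theta^2\le\dot\theta\le0$ and $|K|,|\dot\Phi|\le\theta$. So $\theta$ stays positive, and on bounded time intervals the solution of the evolution ODE stays in a compact set.

By a theorem of Bérard-Bergery [1], all invariant metrics on $X$ have $R\le0$ if and only if the universal cover of $X$ is diffeomorphic to $\mathbb R^n$. We then say that $X$ has *Euclidean type*. Gödeke and Rendall work with the Lie groups of this type.

### Previous results

Rendall [10] proved future completeness of forever expanding models for $n=3$. Gödeke and Rendall [4] asked whether the vacuum statement holds in higher dimensions. They proved it under restrictions on the generalized Kasner exponents and for certain product groups.

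The best general result I know is Gunara's [7, Theorem 1.1]. It says that the above solutions of (1) are future timelike and null geodesically complete in each of these cases:

1. $\mathcal V\equiv0$ and $n\le9$;
2. $n\le5$;
3. $n\ge3$ and $\int^\infty\mathcal V^{\beta_n/2}dt=\infty$, where $\beta_n=(n-1)^2/(4n)$.

That paper also treats perfect fluids with $-\frac{n-2}{n}\rho\le\varpi\le\rho$ for $n\le9$. It leaves open whether any restriction on the dimension is necessary.

### New results

For a future-directed causal geodesic with affine parameter $\lambda$, put $E=dt/d\lambda$. In Sections 1–4, $E_0$ and $\theta_0$ denote values at $t_0$.

**Theorem A.** *Assume* (H), *and put $c=(\sqrt n-1)/2$. The spacetime is future timelike and null geodesically complete in each of the following cases:*

* **(a)** $n\le9$;
* **(b)** *$n=10$ and $X$ has Euclidean type;*
* **(c)** *$\theta$ is nonincreasing and $\int^\infty\theta^{c}\,dt=\infty$. For solutions of* (1) *this holds if $\int^\infty\mathcal V^{c/2}dt=\infty$.*

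*In every dimension,*
$$E(t)\le E_0\bigl(1+\theta_0(t-t_0)/c\bigr)^{c}. \tag{2}$$
*In case* (b), *$E(t)=O(t)$.*

Geodesics lift, so the same conclusions hold on spatial quotients.

Part (a) raises the bound for general nonnegative potentials from 5 to 9 under the hypotheses of [7]. It also removes the restriction on the fluid pressure. Part (b) is new even in vacuum and covers eleven-dimensional spacetimes. Part (c) replaces $\beta_n\sim n/4$ by $c\sim\sqrt n/2$. This weakens the hypothesis in case 3, because $c<\beta_n$ for $n\ge4$ and $\mathcal V$ is bounded along the solution.

**Theorem B.** *For every $n\ge21$ there are a simply connected solvable Lie group $G$ of dimension $n$ and a Ricci-flat metric $-dt^2+h_t$ on $(0,\infty)\times G$ with the following properties.*

* *Each $h_t$ is left-invariant, and $\theta>0$ and $R<0$ for all $t$.*
* *Every future-directed causal geodesic that is not orthogonal to a certain nowhere vanishing Killing field is future incomplete. These geodesics form an open dense set of full measure, among both timelike and null geodesics.*
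* *Along each of these geodesics the curvature is unbounded in a parallel frame. Hence none of them can be continued in a $C^2$ extension.*

Let $n_*$ be the supremum of the dimensions in which all expanding homogeneous vacuum solutions of Euclidean type are future complete. It was known that $n_*\ge9$, but not whether $n_*$ is finite. The two theorems give
$$10\le n_*\le20 .$$
I do not determine $n_*$ exactly. The groups in Theorem B are not unimodular, and I do not know whether a spatially compact counterexample exists.

Section 2 proves (a), (c) and (2). Sections 3 and 4 prove (b), according to whether $X$ has exponential volume growth. Section 5 proves Theorem B and does not use Sections 3 and 4.

## 2. A monotone quantity

### The geodesic energy

Along a future-directed causal geodesic let $w$ be the spatial velocity with respect to $t$. Then $|w|\le1$, and the geodesic equation gives
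$$\dot E=-K(w,w)\,E. \tag{3}$$

On a compact $t$-interval, (3) bounds $E$ above and below. On such an interval the metrics $h_t$ are uniformly equivalent to a fixed homogeneous metric, which is complete. Therefore $t\to\infty$ along every future-inextendible causal geodesic. The geodesic is complete if and only if $\int^\infty dt/E=\infty$.

### The quantity $F$

The Einstein equations give
$$\tfrac{n-1}{n}\theta^2=|\Sigma|^2-R+2\rho,\qquad \operatorname{div}K=0,\qquad \dot\Sigma=-\theta\Sigma-\operatorname{Ric}+\tfrac Rn I .$$
The last equation is an equation for endomorphisms. Define $F\ge0$ by
$$F^2=\tfrac n{n-1}\bigl(|\Sigma|^2-R\bigr)=\theta^2-\tfrac{2n}{n-1}\rho .$$
Quantities of this kind appear in the cosmic no-hair arguments of Wald [12] and Rendall [11]. We use $F$ where [7] uses $\theta$. By (H),
$$|\Sigma|\le F\le\theta,\qquad -R\le F^2. \tag{4}$$

Since $\theta$ is spatially constant and $\operatorname{div}K=0$, the variation formula for scalar curvature gives $\dot R=-2\langle K,\operatorname{Ric}\rangle$. Hence
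$$\tfrac d{dt}\bigl(|\Sigma|^2-R\bigr)=-2\theta|\Sigma|^2+\tfrac2n\theta R .$$
Equivalently,
$$\tfrac d{dt}F^2=-2\theta\bigl(|\Sigma|^2+F^2/n\bigr). \tag{5}$$

By (4) and (5), either $F\equiv0$ or $F>0$ for all $t$. If $F\equiv0$, then $K>0$ and $E$ is nonincreasing, so all of Theorem A holds. From now on assume $F>0$.

By (3) and (4),
$$\dot E\le FE. \tag{6}$$
In particular, **if $EF$ is bounded, then $E=O(t)$ and the geodesic is complete.**

### Normalized variables

Let $\tau=\int_{t_0}^t\theta$, and let a prime denote $d/d\tau$. Put
$$y=\frac F\theta\in(0,1],\qquad p=\frac\Sigma F+\frac In,\qquad q=|p|^2 .$$
Then $\operatorname{tr}p=1$ and $R=-(1-q)F^2$, so $1/n\le q\le1$. The equations above become
$$\frac K\theta=yp+\frac{1-y}nI,\qquad (\log F)'=-q, \tag{7}$$
$$p'=-(1-q)\Bigl(p-\frac{1-y}nI\Bigr)-\frac{y}{F^2}\operatorname{Ric}. \tag{8}$$

**Lemma 1.** *For $a>0$ and any self-adjoint endomorphism $C$,*
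$$aq+\langle C,p\rangle\ge\frac{(2a+\operatorname{tr}C)^2-n|C|^2}{4an}.$$

*Proof.* Expand the inequality $n|2ap+C|^2\ge(2a+\operatorname{tr}C)^2$. ∎

### Proof of (2), (a) and (c)

Put $s=y|w|^2\in[0,1]$. By (3), (7) and Lemma 1 with $C=y\,w\otimes w$,
$$-(\log EF^c)'\ge cq+y\,p(w,w)\ge\frac{(2c+s)^2-ns^2}{4cn}.$$
The right side is nonnegative, because $2c+s\ge(2c+1)s=\sqrt n\,s$. Thus
$$EF^c\le E_0\theta_0^c. \tag{9}$$
Now (6) gives $\frac d{dt}E^{1/c}\le E_0^{1/c}\theta_0/c$, which proves (2). For $n\le9$ we have $c\le1$, and (a) follows.

For (c), suppose that $\theta$ is nonincreasing. Where $F\le\theta/n$, we have $K\ge0$ by (4), so $E\theta^c$ is nonincreasing there. Where $F\ge\theta/n$, (9) gives $E\theta^c\le n^cE_0\theta_0^c$. This bound therefore holds at all times. So $\int\theta^c\,dt=\infty$ implies completeness. For solutions of (1), use $\dot\theta\le0$ and $\theta^2\ge2\mathcal V$. ∎

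## 3. Ten dimensions: exponential volume growth

Assume that $X$ has Euclidean type. Passing to the universal cover, we may assume that $X$ is diffeomorphic to $\mathbb R^n$. Replace $L$ by the identity component of $\bigcap_t\operatorname{Isom}(h_t)$. This group acts transitively, effectively and properly. The isotropy group $H$ of a point $o$ is compact.

For an invariant metric $h$, let
$$\operatorname{ent}(h)=\limsup_{r\to\infty}\frac1r\log\operatorname{Vol}_hB_h(o,r).$$
Invariant volume forms are proportional. Comparing balls therefore gives
$$h^{(1)}\le a^2h^{(2)}\quad\Longrightarrow\quad\operatorname{ent}(h^{(2)})\le a\operatorname{ent}(h^{(1)}). \tag{10}$$

**Lemma 2.** *Every invariant metric on $X$ satisfies $\operatorname{ent}(h)^2\le9n\,|R(h)|$.*

*Proof.* The scalar curvature does not control the Ricci curvature of $h$ itself. We find a nearby metric whose Ricci curvature it does control.

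Let $\mathcal M$ be the finite-dimensional cone of invariant metrics. Give it the Riemannian metric $|k|_h^2=\operatorname{tr}\bigl((h^{-1}k)^2\bigr)$, with distance $d$. If $d(h,\tilde h)\le r$, then $e^{-r}h\le\tilde h\le e^rh$. In particular, closed bounded subsets of $\mathcal M$ are compact. Let $\mathcal G$ be the gradient of $R$ on $\mathcal M$.

*Step 1: $|\operatorname{Ric}|\le3|\mathcal G|$.* Since $H$ is compact, the function $f(aH)=-\log\det\operatorname{Ad}_a$ is well defined on $X$. The one-form $\eta=df$ is invariant.

The flow of an invariant vector field $Y$ is induced by right translations of $L$. Right translation by $b$ multiplies left Haar measure by $\det\operatorname{Ad}_b^{-1}$. Hence $\operatorname{div}Y=\eta(Y)$.

For an invariant symmetric tensor $k$, it follows that
$$\operatorname{div}\operatorname{div}k=\langle\eta,\operatorname{div}k\rangle=\operatorname{div}(k\eta^\sharp)-\langle k,\nabla\eta\rangle=\langle k,\eta\otimes\eta-\nabla\eta\rangle .$$
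The variation formula for $R$ now gives
$$\mathcal G=\eta\otimes\eta-\nabla\eta-\operatorname{Ric}.$$

Both $|df|$ and $\Delta f$ are constant. So $(\nabla\eta)(\eta^\sharp,\eta^\sharp)=0$, and Bochner's formula gives $\operatorname{Ric}(\eta^\sharp,\eta^\sharp)=-|\nabla\eta|^2$. Therefore
$$|\eta|^4+|\nabla\eta|^2=\mathcal G(\eta^\sharp,\eta^\sharp)\le|\mathcal G|\,|\eta|^2 .$$
This yields $|\eta|^2\le|\mathcal G|$ and $|\nabla\eta|\le|\mathcal G|$, and Step 1 follows.

*Step 2.* We use the argument of Ekeland's variational principle [3]. The function $U=-R$ is nonnegative on all of $\mathcal M$. If $U(h)=0$, put $\tilde h=h$. Otherwise let $\tilde h$ minimize the proper function $U+U(h)\,d(h,\cdot)$. In both cases
$$d(h,\tilde h)\le1,\qquad|\mathcal G(\tilde h)|\le U(h).$$

By Step 1 and Bishop's volume comparison, $\operatorname{ent}(\tilde h)^2\le3(n-1)U(h)$. Since $\tilde h\le3h$, the lemma follows from (10). ∎

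**Proposition 3.** *If $n=10$ and $\operatorname{ent}(h_{t_0})>0$, then $EF$ is bounded along every future-directed causal geodesic.*

*Proof.* At each time let $v$ be a unit eigenvector for the largest eigenvalue of $K$. Put $\Lambda(t)=\exp\int_{t_0}^tK(v,v)$. Then $h_t\le\Lambda^2h_{t_0}$. By (10), Lemma 2 and (4),
$$0<\operatorname{ent}(h_{t_0})\le\Lambda\operatorname{ent}(h_t)\le\sqrt{90}\,\Lambda F .$$
So $\Lambda F$ has a positive lower bound. It now suffices to show that $(EF)^3\Lambda F$ is nonincreasing.

Put $s=|w|^2$ and $C=3\,w\otimes w-v\otimes v$. By (3) and (7),
$$-\bigl(\log E^3F^4\Lambda\bigr)'=y\bigl[4q+\langle C,p\rangle\bigr]+(1-y)\Bigl[4q+\frac{3s-1}{10}\Bigr].$$
The second bracket is positive because $q\ge1/10$. We have $\operatorname{tr}C=3s-1$ and $|C|^2\le9s^2+1$. By Lemma 1, the first bracket is at least
$$\frac{(7+3s)^2-10(9s^2+1)}{160}=\frac{(1-s)(39+81s)}{160}\ge0.\qquad∎$$

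## 4. Ten dimensions: subexponential volume growth

In this section $n=10$ and $\operatorname{ent}(h_{t_0})=0$. We show again that $EF$ is bounded.

### 4.1 Reduction to a solvable group

A real Lie algebra has *type R* if every eigenvalue of every $\operatorname{ad}_x$ is purely imaginary. By the theorem of Guivarc'h [6] and Jenkins [8], a connected Lie group whose Lie algebra is not of type R has exponential volume growth. The following reduction is standard; compare [5].

**Lemma 4.** *Some connected solvable subgroup $G\subset L$, with Lie algebra $\mathfrak g$ of type R, acts simply transitively on $X$.*

*Proof.* Measure distances with $h_{t_0}$. The set $\Omega=\{a\in L:\operatorname{dist}(ao,o)\le1\}$ is a compact neighbourhood of the identity. The Haar measure of $\Omega^k$ is at most a constant times the volume of the closed ball of radius $k$ about $o$. So $L$ does not have exponential growth, and its Lie algebra has type R.

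A noncompact semisimple Lie algebra is not of type R. Hence the Levi subgroups of $L$ are compact.

Let $H'\supset H$ be a maximal compact subgroup. Since $L/H'$ is contractible, $X$ is homotopy equivalent to the closed manifold $H'/H$. As $X$ is contractible, $H'=H$. Maximal compact subgroups are conjugate, so $H$ contains a Levi subgroup. Therefore the radical $\mathfrak r$ maps onto $T_oX$. Let $\mathfrak t$ be the kernel of this map.

An element of $\mathfrak t\cap[\mathfrak r,\mathfrak r]$ acts on $\mathfrak r/\mathfrak t=T_oX$ both nilpotently and skew-adjointly. It acts trivially, and so it vanishes by effectiveness. We can therefore choose a complement $\mathfrak g$ of $\mathfrak t$ in $\mathfrak r$ that contains $[\mathfrak r,\mathfrak r]$. This is a solvable subalgebra of type R.

The corresponding subgroup $G$ has an open orbit through $o$, with discrete isotropy. An open orbit of a group of isometries is also closed. Thus $G\to X$ is a covering, and hence a diffeomorphism. ∎

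We now regard $h_t$ as an inner product on $\mathfrak g$. All subalgebras and quotients of $\mathfrak g$ are solvable and unimodular.

### 4.2 Curvature bounds

Write $\operatorname{Sym}$ for the self-adjoint part of an endomorphism and $B$ for the Killing form. For a unimodular metric Lie algebra with orthonormal basis $(e_i)$, we have [2, 7.38–7.39]
$$\operatorname{Ric}(x,x)=\tfrac14\sum_{i,j}\langle[e_i,e_j],x\rangle^2-|\operatorname{Sym}\operatorname{ad}_x|^2,$$
$$R=-\tfrac14\sum_{i,j}|[e_i,e_j]|^2-\tfrac12\sum_iB(e_i,e_i).$$

Take $x=e_1$ in the first formula. The terms with $i=1$ or $j=1$ add up to $\frac12\sum_j\langle[e_1,e_j],e_1\rangle^2$. They are cancelled by the first row and column of $\operatorname{Sym}\operatorname{ad}_{e_1}$. Hence
$$\operatorname{Ric}(e_1,e_1)\le\tfrac14\sum_{i,j\ge2}\langle[e_i,e_j],e_1\rangle^2. \tag{11}$$

Next let $\mathfrak i$ be an ideal, and let $(x_k)$ be an orthonormal basis of $\mathfrak i^\perp$. A superscript $\mathfrak i$ denotes orthogonal projection onto $\mathfrak i$. The formula for $R$ gives
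$$R(\mathfrak g)=R(\mathfrak i)+R(\mathfrak g/\mathfrak i)-\tfrac14\sum_{k,l}\bigl|[x_k,x_l]^{\mathfrak i}\bigr|^2-\sum_k\bigl|\operatorname{Sym}(\operatorname{ad}_{x_k}|_{\mathfrak i})\bigr|^2 .$$
Solvable groups have Euclidean type, so $R(\mathfrak i)\le0$ and $R(\mathfrak g/\mathfrak i)\le0$. By (4), for $x,\tilde x\perp\mathfrak i$,
$$\bigl|[x,\tilde x]^{\mathfrak i}\bigr|\le2F|x||\tilde x|,\qquad\bigl|\operatorname{Sym}(\operatorname{ad}_x|_{\mathfrak i})\bigr|\le F|x|. \tag{12}$$

### 4.3 Decay of a fixed covector

For covectors use the weighted norm
$$\|\xi\|_\tau=F(\tau)\,|\xi|_\tau ,$$
and put $\delta=1/50$. The next lemma is the main step. It uses the evolution equation (8), not only the constraints.

**Lemma 5.** *Let $0\ne\xi\in\mathfrak g^*$ be independent of time. Let $\omega$ be the restriction of $\xi([\cdot,\cdot])$ to $\ker\xi$. Put $W(\tau)=(\sum_{i,j}\omega_{ij}^2)^{1/2}$, computed in a basis of $\ker\xi$ that is orthonormal at time $\tau$. If $W(\tau_1)\le20\|\xi\|_{\tau_1}$, then*
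$$\|\xi\|_\tau\le9e^{-\delta(\tau-\tau_1)}\|\xi\|_{\tau_1}\qquad(\tau\ge\tau_1).$$

*Proof.* Put $Z=\|\xi\|_\tau$ and normalize $Z(\tau_1)=1$. Let
$$e_1=\xi^\sharp/|\xi|,\qquad z=p(e_1,e_1)\in[-1,1],\qquad b=|pe_1|^2-z^2\ge0 .$$
By (7),
$$(\log Z)'=-q-yz-\frac{1-y}{10}. \tag{13}$$

*Step 1.* We claim that
$$Z^3W\le20e^{-4\delta(\tau-\tau_1)}. \tag{14}$$
This is trivial if $\omega=0$. Otherwise let $M=2\omega\omega^{\mathsf T}/W^2$ on $\ker\xi$, and extend it by $Me_1=0$. The form $\omega$ is fixed, so $\frac d{dt}\log W=-\langle K,M\rangle$.

The nonzero eigenvalues of $\omega\omega^{\mathsf T}$ occur in pairs. Hence $0\le M\le I$, $\operatorname{tr}M=2$ and $|M|^2\le2$. So $C=3\,e_1\otimes e_1+M$ has $\operatorname{tr}C=5$ and $|C|^2\le11$. By (7), (13) and Lemma 1,
$$-(\log Z^3W)'=y\bigl[3q+\langle C,p\rangle\bigr]+(1-y)\bigl[3q+\tfrac12\bigr]\ge\tfrac{11}{120}>4\delta .$$
This proves (14).

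*Step 2.* Put $\Psi=(2-z)Z$, so that $Z\le\Psi\le3Z$. We claim that
$$\frac{\Psi'}Z\le-\frac18+\frac{W^2}{4Z^2}. \tag{15}$$
From $\frac d{dt}\xi^\sharp=-2K\xi^\sharp$ and (7), we get $z'=\langle p'e_1,e_1\rangle-2yb$. Inserting (8) and (13) gives
$$\frac{\Psi'}Z=yD_1+(1-y)D_0+\frac y{F^2}\operatorname{Ric}(e_1,e_1),$$
where
$$D_1=z^2-z-2q+2b,\qquad D_0=\frac{11z-19q-3}{10}.$$

The compression of $p$ to the nine-dimensional space $e_1^\perp$ has trace $1-z$. Therefore $q\ge z^2+2b+(1-z)^2/9$. It follows that
$$D_1\le-\frac{11z^2+5z+2}9\le-\frac7{44},\qquad D_0\le-\frac{19z^2-11z+3}{10}\le-\frac{107}{760}.$$
Both bounds are less than $-1/8$. By (11), $\operatorname{Ric}(e_1,e_1)/F^2\le W^2/(4Z^2)$. This proves (15).

*Step 3.* The function $\widetilde\Psi=e^{\delta(\tau-\tau_1)}\Psi$ is at most $3$ at $\tau_1$. Suppose that $\widetilde\Psi\ge9$ at some time. Then $e^{\delta(\tau-\tau_1)}Z\ge3$, and (14) gives $W/Z\le20/81<1/2$. By (15),
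$$\Psi'\le-Z/16\le-\Psi/48 .$$
So $\widetilde\Psi'<0$ at that time. Hence $\widetilde\Psi$ never exceeds $9$, and the lemma follows from $Z\le\Psi$. ∎

### 4.4 Decay on the factors of a flag of ideals

Choose ideals
$$0=\mathfrak g_0\subset\mathfrak g_1\subset\dots\subset\mathfrak g_m=\mathfrak g$$
whose successive quotients are irreducible $\mathfrak g$-modules. Fix $j$ and put $V=\mathfrak g_j/\mathfrak g_{j-1}$. Let $\sigma_t:V\to\mathfrak g_j\cap\mathfrak g_{j-1}^\perp$ be the orthogonal lift. Give $V$ the norm $|v|=|\sigma_tv|$ and $V^*$ the dual norm.

By Lie's theorem and type R, there are two cases.

* $\dim V=1$ and $\mathfrak g$ acts trivially. In this case we set $\alpha=0$ and $J=0$.
* $\dim V=2$ and $x\in\mathfrak g$ acts by $\alpha(x)J$. Here $\alpha\in\mathfrak g^*$ and $J$ are independent of time, and $J^2=-I$.

In the second case, $[x,x]=0$ shows that $\alpha(x)=0$ for $x\in\mathfrak g_j\setminus\mathfrak g_{j-1}$. So $\alpha$ vanishes on $\mathfrak g_j$.

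In that case let $\kappa(\tau)\ge1$ be the operator norm of $J$. The singular values of $J$ are $\kappa$ and $\kappa^{-1}$, so $|\operatorname{Sym}J|=(\kappa-\kappa^{-1})/\sqrt2$. This is at least $\kappa/2$ when $\kappa\ge2$. Apply the second bound of (12) with $\mathfrak i=\mathfrak g_j$ and compress to $\sigma_tV$. This gives $|\alpha|\,|\operatorname{Sym}J|\le F$, and therefore
$$\kappa\ge2\quad\Longrightarrow\quad|\alpha|\,\kappa\le2F. \tag{16}$$

**Lemma 6.** *For $\zeta\in V^*$ and $\tau_1\le\tau_2$,*
$$\|\zeta\|_{\tau_2}\le18e^{-\delta(\tau_2-\tau_1)}\|\zeta\|_{\tau_1}.$$

*Proof.* *Case 1: $\dim V=1$, or $\kappa(\tau_1)\ge2$.* Pull $\zeta$ back to $\mathfrak g_j$. Extend it to $\xi\in\mathfrak g^*$ by zero on the orthogonal complement of $\mathfrak g_j$ at time $\tau_1$. Then $|\zeta|_\tau\le|\xi|_\tau$ for all $\tau$, with equality at $\tau_1$.

At time $\tau_1$, take an orthonormal basis adapted to $\mathfrak g_j\oplus\mathfrak g_j^\perp$. Every pair of basis vectors satisfies
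$$|\xi([e_k,e_l])|\le2F|\xi| .$$
If both vectors lie in $\mathfrak g_j^\perp$, this follows from (12). If one lies in $\mathfrak g_j$, the left side is zero when $\dim V=1$. When $\dim V=2$ it is at most $|\alpha|\kappa|\xi|$, and (16) applies.

There are $100$ ordered pairs, so $W(\tau_1)\le20\|\xi\|_{\tau_1}$. Lemma 5 gives the assertion, with constant $9$.

*Case 2: $\dim V=2$ and $\kappa(\tau_1)<2$.* Fix a $J$-invariant inner product on $V$, with norm $|\cdot|_*$. Let $l_1^2\ge l_2^2$ be the eigenvalues of the time-$\tau$ inner product relative to it, and put $l=\sqrt{l_1l_2}$. Then $\kappa=l_1/l_2$, and
$$\kappa^{-1/2}\,|\zeta|_*/l\le|\zeta|_\tau\le\kappa^{1/2}\,|\zeta|_*/l .$$

Let $\Pi$ be the orthogonal projection onto $\sigma_tV$. Then $\frac d{dt}\log l=\frac12\langle K,\Pi\rangle$. By (7) and Lemma 1 with $C=\Pi/2$,
$$-\bigl(\log (F/l)\bigr)'=y\bigl[q+\tfrac12\langle\Pi,p\rangle\bigr]+(1-y)\bigl[q+\tfrac1{10}\bigr]\ge\tfrac1{10}>\delta .$$

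Let $\tau_*$ be the last time in $[\tau_1,\tau_2]$ at which $\kappa\le2$. The last two displays give
$$\|\zeta\|_{\tau_*}\le2e^{-\delta(\tau_*-\tau_1)}\|\zeta\|_{\tau_1}.$$
If $\tau_*<\tau_2$, then $\kappa(\tau_*)=2$, and Case 1 applies on $[\tau_*,\tau_2]$. ∎

### 4.5 The geodesic equation

Use left translation to regard the velocity $w$ of a causal geodesic as an element of $\mathfrak g$. Its momentum is $P=E\langle w,\cdot\rangle\in\mathfrak g^*$. The quantity $E^2-|P|^2$ is constant, and the spatial geodesic equation is
$$\dot P(x)=P([w,x])\qquad\text{for fixed }x\in\mathfrak g .$$

Let $N_j$ be the norm of the restriction of $P$ to $\mathfrak g_j$. We prove by induction on $j$ that $FN_j$ is bounded. This is trivial for $j=0$.

Put $\mathfrak i=\mathfrak g_{j-1}$ and $Q=P\circ\sigma_t\in V^*$. Then $N_{j-1}=E|w^{\mathfrak i}|$ and $N_j^2=N_{j-1}^2+|Q|^2$.

**The equation for $Q$.** Fix $v\in V$ and put $x=\sigma_tv$. Write $w=w^{\mathfrak i}+w^\perp$. Then
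$$\dot Q(v)=\alpha(w)\,Q(Jv)+P\bigl([w^\perp,x]^{\mathfrak i}\bigr)+E\bigl\langle w^{\mathfrak i},[w^{\mathfrak i},x]\bigr\rangle+P(\dot\sigma_tv).$$
By (12) and $|w|\le1$, the second and third terms are bounded in absolute value by $2FN_{j-1}|v|$ and $FN_{j-1}|v|$ respectively.

For the last term, note that $\dot\sigma_tv\in\mathfrak i$. Differentiating the relation $\sigma_tv\perp\mathfrak i$ gives $\dot\sigma_tv=-2(\Sigma x)^{\mathfrak i}$. So this term is bounded by $2FN_{j-1}|v|$. Altogether,
$$\dot Q=\alpha(w)\,Q\circ J+f,\qquad|f|\le5FN_{j-1}. \tag{17}$$

**The propagator.** The homogeneous part of (17) has propagator $\zeta\mapsto\zeta\circ e^{\phi J}$ from $\tau_1$ to $\tau_2$. Here $\phi=\int\alpha(w)\,dt$ over the corresponding time interval. We claim that, for an absolute constant $C_*$,
$$\|\zeta\circ e^{\phi J}\|_{\tau_2}\le k(\tau_2-\tau_1)\,\|\zeta\|_{\tau_1},\qquad k(s)=C_*(1+s)e^{-\delta s}. \tag{18}$$

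For $\dim V=1$ this is Lemma 6. For $\dim V=2$, write $e^{\phi J}=\cos\phi+J\sin\phi$. Let $\kappa_*$ be the minimum of $\kappa$ on $[\tau_1,\tau_2]$. Apply Lemma 6 before and after a time at which this minimum is attained. This gives
$$\|\zeta\circ J\|_{\tau_2}\le18^2\kappa_*\,e^{-\delta(\tau_2-\tau_1)}\|\zeta\|_{\tau_1}.$$
If $\kappa_*\le2$, then $\kappa_*|\sin\phi|\le2$. Otherwise (16) holds on the whole interval, and
$$\kappa_*|\sin\phi|\le\int\kappa|\alpha|\,dt\le2\int F\,dt\le2(\tau_2-\tau_1).$$
This proves (18).

**Conclusion.** Variation of constants in (17), together with $F\le\theta$, gives
$$\|Q(\tau)\|_\tau\le k(\tau)\|Q(0)\|_0+5\int_0^\tau k(\tau-s)\,(FN_{j-1})(s)\,ds .$$
The function $k$ is bounded and integrable. So $F|Q|$ is bounded, and the induction step is complete.

Taking $j=m$ shows that $F|P|$ is bounded. Since $F$ decreases and $E^2-|P|^2$ is constant, $EF$ is bounded. Together with Proposition 3 and (6), this proves Theorem A(b). ∎

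## 5. An incomplete vacuum spacetime

We prove Theorem B, first for $n=21$. The notation in this section is independent of Sections 3 and 4. The choice of spatial metric was guided by Lauret's construction of Ricci solitons on solvable groups [9], but the verification below is direct.

### 5.1 The metric

In $\mathbb R^{20}$, with indices $0,\dots,19$, define
$$r=\tfrac15\bigl(-3,\underbrace{1,\dots,1}_{6},\underbrace{0,\dots,0}_{13}\bigr),\qquad d=\tfrac9{31}\bigl(-2,\underbrace{-1,\dots,-1}_{6},\underbrace{2,\dots,2}_{13}\bigr),\qquad k=r+d .$$
Direct calculation gives
$$\sum r_i=|r|^2=\tfrac35,\qquad\sum d_i=|d|^2=T:=\tfrac{162}{31},\qquad r\cdot d=0 .$$
Consequently
$$\sum k_i=|k|^2=S:=\tfrac{903}{155},\qquad k\cdot d=T .$$
Put
$$\ell=\sqrt{S/T}=\sqrt{301/270},\qquad\chi=\sqrt{2S/5}.$$

Let $N$ be the product of the seven-dimensional Heisenberg group and $\mathbb R^{13}$. It has coordinates $z_0,\dots,z_{19}$ and the left-invariant coframe
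$$\omega^0=dz_0-\chi\,(z_1\,dz_2+z_3\,dz_4+z_5\,dz_6),\qquad\omega^i=dz_i\quad(i\ge1).$$
On $(0,\infty)\times\mathbb R\times N$ define
$$\boxed{\;g=-dt^2+t^2dx^2+\sum_{i=0}^{19}t^{2k_i}e^{2\ell d_ix}\,(\omega^i)^2.\;} \tag{19}$$

Since $d_0=2d_1$, the maps $z_i\mapsto e^{-\ell d_is}z_i$ are automorphisms of $N$. Combined with $x\mapsto x+s$, they preserve $g$. Together with the left translations of $N$ they generate a solvable group $G=\mathbb R\ltimes N$ of dimension $21$. This group acts simply transitively on each slice. The mean curvature is $\theta=(1+S)/t>0$.

### 5.2 The metric is Ricci-flat

Put $u=te^x$ and $v=te^{-x}$. Put $a=\frac12(k+\ell d)$ and $b=\frac12(k-\ell d)$. Then
$$g=-du\,dv+\sum_ie^{2f_i}(\omega^i)^2,\qquad f_i=a_i\log u+b_i\log v .$$
We have $f_1=\dots=f_6$ and $f_7=\dots=f_{19}$. Moreover,
$$2f_1=f_0+\log t,\qquad f_7=-f_0-\tfrac35\log t. \tag{20}$$

Let $e_i$ be the orthonormal frame along $N$ that is dual to $e^{f_i}\omega^i$. Consider the sign changes $z_i\mapsto\epsilon_iz_i$ with
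$$\epsilon_1\epsilon_2=\epsilon_3\epsilon_4=\epsilon_5\epsilon_6=\epsilon_0 .$$
They are isometries, and they act on the $e_i$ by distinct nontrivial characters. Hence $\operatorname{Ric}_g(e_i,e_j)=0$ for $i\ne j$, and $\operatorname{Ric}_g(e_i,\partial_u)=\operatorname{Ric}_g(e_i,\partial_v)=0$.

Put $\varphi=\sum f_i$. The remaining components are given by the usual formulas for a family of homogeneous fibre metrics over the flat base $-du\,dv$:
$$\operatorname{Ric}_g(\partial_\alpha,\partial_\beta)=-\sum_i\bigl(\partial_\alpha\partial_\beta f_i+\partial_\alpha f_i\,\partial_\beta f_i\bigr),\qquad\alpha,\beta\in\{u,v\},$$
$$\operatorname{Ric}_g(e_i,e_i)=\operatorname{Ric}_N(e_i,e_i)-\Box f_i-\langle d\varphi,df_i\rangle .$$
Here $\Box$ and $\langle\cdot,\cdot\rangle$ refer to the base, where $g^{uv}=-2$.

**Base components.** Put $A=\sum a_i=\frac12(S+\ell T)$ and $B=\sum b_i=\frac12(S-\ell T)$. The $uu$, $vv$ and $uv$ components are
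$$\frac{A-|a|^2}{u^2},\qquad\frac{B-|b|^2}{v^2},\qquad-\frac{a\cdot b}{uv}.$$
Since $\ell^2T=S$, we have
$$|a|^2=\tfrac14(2S+2\ell T)=A,\qquad|b|^2=\tfrac14(2S-2\ell T)=B,\qquad a\cdot b=\tfrac14(S-\ell^2T)=0 .$$
So all three components vanish.

**Fibre components.** By (20), the nonzero brackets are
$$[e_1,e_2]=[e_3,e_4]=[e_5,e_6]=\frac\chi t\,e_0 .$$
The Ricci eigenvalues of the fibre are therefore $\frac{\chi^2}{2t^2}$ times $3$, $-1$ (six times) and $0$ (thirteen times). That is,
$$\operatorname{Ric}_N(e_i,e_i)=-\frac{S\,r_i}{t^2}.$$
Also $\Box f_i=0$, and
$$-\langle d\varphi,df_i\rangle=\frac{2(Ab_i+Ba_i)}{uv}=\frac{Sk_i-\ell^2Td_i}{t^2}=\frac{S\,r_i}{t^2}.$$

Thus $\operatorname{Ric}_g=0$. The Hamiltonian constraint now gives $R=-S(1+S)/t^2<0$.

### 5.3 Incompleteness

Write $e^{-2f_0}=u^\mu v^\nu$, where
$$\mu=\tfrac35+\tfrac{18}{31}(1+\ell),\qquad\nu=\tfrac35+\tfrac{18}{31}(1-\ell).$$
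Since $1<\ell<1.1$, both exponents exceed $1/2$. The decisive inequality is
$$\mu\nu=\Bigl(\frac{183}{155}\Bigr)^2-\Bigl(\frac{18}{31}\Bigr)^2\,\frac{301}{270}=\frac{789}{775}>1. \tag{21}$$

Let $\gamma(\lambda)$ be a future-directed causal geodesic. From now on a dot denotes $d/d\lambda$. Put $P_i=e^{2f_i}\omega^i(\dot\gamma)$.

The momenta $P_0=g(\dot\gamma,\partial_{z_0})$ and $P_7,\dots,P_{19}$ are constant, because the corresponding coordinate fields are Killing. The Euler–Lagrange equations for $z_1$ and $z_2$ are
$$\dot P_1=-\chi P_0e^{-2f_1}P_2,\qquad\dot P_2=\chi P_0e^{-2f_1}P_1 .$$
The other two pairs satisfy the same equations. So $P_1^2+\dots+P_6^2$ is constant.

By (20), the normalization of $\dot\gamma$ and the Euler–Lagrange equations for $u$ and $v$ take the form
$$\dot u\dot v=M,\qquad\ddot u=\partial_vM,\qquad\ddot v=\partial_uM, \tag{22}$$
where
$$M(u,v)=P_0^2\,u^\mu v^\nu+C_1\,u^{(\mu-1)/2}v^{(\nu-1)/2}+C_2\,u^{3/5-\mu}v^{3/5-\nu}+C_3 .$$
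The constants $C_1=\sum_{i=1}^6P_i^2$, $C_2=\sum_{i\ge7}P_i^2$ and $C_3=-g(\dot\gamma,\dot\gamma)$ are nonnegative.

**Claim.** *If $P_0\ne0$, then $\gamma$ is future incomplete.*

Suppose instead that $\gamma$ is defined for all $\lambda\ge0$. Since $M>0$ and $\gamma$ is future-directed, $\dot u>0$ and $\dot v>0$. From $t^2=uv$ we get
$$\dot t\ge\sqrt{\dot u\dot v}\ge|P_0|\,u(0)^{\mu/2}v(0)^{\nu/2}>0 .$$
Hence $uv\to\infty$, while $u$ and $v$ are bounded below by positive constants.

Divide any of the last three terms of $M$ by $u^\mu v^\nu$. Because $\mu,\nu>1/2$, the result is a monomial with two negative exponents, so it tends to zero. Therefore
$$\frac{u\,\partial_uM}M\to\mu,\qquad\frac{v\,\partial_vM}M\to\nu .$$

By (21), we can choose $\mu_1\in(0,\mu)$ and $\nu_1\in(0,\nu)$ with $\mu_1\nu_1>1$. For large $\lambda$, (22) gives
$$\frac{\ddot u}{\dot u}=\frac{\partial_vM}M\,\dot v\ge\nu_1\frac{\dot v}v,\qquad\frac{\ddot v}{\dot v}=\frac{\partial_uM}M\,\dot u\ge\mu_1\frac{\dot u}u .$$
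Integrating, we find $\varepsilon>0$ such that $\dot u\ge\varepsilon v^{\nu_1}$ and $\dot v\ge\varepsilon u^{\mu_1}$ for large $\lambda$.

Define $s$ by
$$\frac1s=\frac1{1+\mu_1}+\frac1{1+\nu_1}.$$
Then $s>1$, because $\mu_1\nu_1>1$. We obtain
$$\frac d{d\lambda}(uv)\ge\varepsilon\max\{u^{1+\mu_1},\,v^{1+\nu_1}\}\ge\varepsilon\,(uv)^s .$$
This forces $uv$ to blow up at a finite value of $\lambda$, a contradiction. The claim is proved.

### 5.4 The curvature singularity and higher dimensions

Let $\gamma$ be future-inextendible with $P_0\ne0$. Its future affine length is finite. As shown at the start of Section 2, $t\to\infty$ along it.

The Killing fields $\partial_{z_2}$ and $\partial_{z_7}$ restrict to Jacobi fields along $\gamma$. Suppose the curvature were bounded in a parallel frame. The Jacobi equation would then keep both fields bounded in that frame on the finite affine interval. But (20) gives
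$$g(\partial_{z_2},\partial_{z_2})\;g(\partial_{z_7},\partial_{z_7})^{1/2}\ge e^{2f_1+f_7}=t^{2/5}\to\infty .$$
So the curvature is unbounded in a parallel frame. This proves Theorem B for $n=21$, with the Killing field $\partial_{z_0}$.

For $n>21$, take the product of (19) with Euclidean $\mathbb R^{n-21}$. The product is Ricci-flat, and $\theta$ and $R$ are unchanged. A causal geodesic of the product projects to a causal geodesic of (19) with the same affine parameter and the same $P_0$. All conclusions therefore carry over. ∎
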